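\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Coherent atom-molecule oscillations beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the frequency of coherent atom-molecule oscillations in a dilute Bose-Einstein condensate by a systematic expansion in the density $n$, valid for a Feshbach resonance of any width. Beyond the known shift linear in $n$, we obtain the terms of order $n^{3/2}$ and $n^2\ln n$ in closed form. They depend only on the atom-atom and atom-dimer scattering lengths, whereas the next term involves a four-atom amplitude. We also determine the full Ramsey signal to one-loop order for an arbitrary initial scattering length. Its frequency depends on how the condensate was prepared, and its contrast is reduced even without inelastic collisions.
\end{abstract}

\maketitle

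{\it Introduction} --- A magnetic-field pulse near a Feshbach resonance puts a Bose-Einstein condensate into a superposition of atoms and molecules. Donley {\it et al.} detected this superposition in $^{85}$Rb with a second pulse, and found Ramsey fringes at the molecular binding energy $E_{\rm b}$ \cite{donley}. Closer to resonance, Claussen {\it et al.} saw the fringe frequency move away from its two-body value \cite{claussen}. Density-dependent oscillations have since been observed at a narrow resonance in cesium as well \cite{chin}.

Duine and Stoof treated the oscillation as a collective mode of coupled atomic and molecular condensates \cite{duine}. They solved their mean-field theory numerically and approximated the resulting Josephson frequency by
\begin{equation}
\label{eq:ds}
\hbar\omega_{\rm J}\simeq\sqrt{E_{\rm b}^2+16Zg_{\rm F}^2n}~,
\end{equation}
where $g_{\rm F}$ is the Feshbach coupling and $Z$ the closed-channel fraction of the molecule. G\'oral {\it et al.} found a shift of twice the chemical potential, and pointed out that the experimental evolution times were too short to resolve it fully \cite{goral}. These theories, like later ones \cite{zhang,levin}, do not contain the exact atom-dimer scattering amplitude. That amplitude is needed already at first order in the density, where the shift of a molecular line is fixed by the atom-atom and atom-dimer scattering lengths $a$ and $a_{\rm ad}$ \cite{wynar,aman}. To our knowledge, no exact result for $\omega_{\rm J}$ has been given beyond this order.

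Some ingredients for going further are available. The chemical potential of the atoms is known through order $n^2\ln n$ \cite{lhy,wu}, and Braaten and Nieto showed how its logarithm follows from three-body scattering \cite{nieto}. The energy of an impurity in a condensate is known through order $n^{3/2}$ \cite{casteels,christensen}. Logarithmic terms of third \cite{christensen} and fourth \cite{grusdt,lampart} order in the impurity scattering length have also been found, but we show below that they make up only part of the $n^2\ln n$ term.

In this Letter we obtain $\omega_{\rm J}$ through order $n^2\ln n$, with the result given in Eq.~(\ref{eq:main}). Through order $n^{3/2}$ we also remove the assumption of equilibrium made in Ref.~\cite{duine}, by calculating the fringes in real time.

{\it Effective theory} --- We consider a uniform gas at zero temperature with short-range interactions, $a>0$, and a finite ratio
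\begin{equation}
r=a_{\rm ad}/a~.
\end{equation}
We take $n\to0$ at fixed magnetic field, and set $\hbar$ and the atomic mass $m$ equal to one. The coherence length $\xi=(4\pi an)^{-1/2}$ then greatly exceeds all few-body lengths, including $E_{\rm b}^{-1/2}$. We denote the largest of these by $\ell$.

Particles with momenta of order $1/\xi$ cannot take up the energy $E_{\rm b}$. A conversion between atoms and dimers is therefore either virtual or ejects fast particles, which we assume to leave the gas. Both processes are local on the scale $\xi$. Slow atoms $\psi$ and a slow dressed dimer $d$ are thus described by the most general local hamiltonian density that conserves the two particle numbers separately,
\begin{align}
\label{eq:ham}
{\cal H}={}&-\tfrac12\psi^\dagger\nabla^2\psi
-d^\dagger\left(\tfrac14\nabla^2+E_{\rm b}\right)d
+\frac g2\,\psi^{\dagger2}\psi^2+g'\,d^\dagger d\,\psi^\dagger\psi
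\nonumber\\
&+\frac{g_3}{6}\,\psi^{\dagger3}\psi^3
+\frac{g_3'}{2}\,d^\dagger d\,\psi^{\dagger2}\psi^2+\dots~.
\end{align}
We use dimensional regularization, which discards power divergences. Matching to the exact scattering amplitudes in vacuum then gives $g=4\pi a$ and $g'=3\pi a_{\rm ad}$.

Inelastic atom-dimer collisions make $g'$ complex. The corresponding Lindblad operator $d\psi$ \cite{lindblad} annihilates all states without a dimer. The coherence between zero and one dimer, which is what we need, therefore evolves with the complex $g'$. Recombination of three atoms occurs at a rate of order $n^2$, which is beyond our accuracy.

To order the perturbation series, we measure lengths in units of $\xi$, times in units of $\xi^2$, and $\psi$ in units of $\sqrt n$. Each loop then carries a factor $1/(n\xi^3)\propto\lambda$, where
\begin{equation}
\lambda=\sqrt{na^3}~.
\end{equation}
A $j$-body vertex with $2p$ gradients has a coefficient of order $\ell^{3j-5+2p}$. After the rescaling this becomes $\ell^{3j-5+2p}n^{j-1}\xi^{2-2p}\propto\lambda^{2(j-2+p)}$. Through relative order $\lambda^2$ we thus need $g$ and $g'$ to two loops, and $g_3$ and $g_3'$ at tree level. Gradient terms vanish at tree level for particles at rest.

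A change of the magnetic field can supply the energy $E_{\rm b}$. The leading operator that converts slow atoms into a slow dimer is $M=\int d{\bf x}\,d^\dagger\psi^2$, so the oscillations are described by
\begin{equation}
S(t)=\langle M^\dagger(t)M(0)\rangle~.
\end{equation}
In a Ramsey experiment, the first pulse adds a term proportional to $M|\Psi\rangle$ to the state $|\Psi\rangle$, and the second adds a term proportional to $\psi^2$ to $d$. The interference term in the final number of molecules is then the real part of a constant times $S(t)$. Pulses of duration of order $\ell^2$ need not be weak, since they turn only a fraction $O(n\ell^3)=O(\lambda^2)$ of the gas into molecules and fast atoms.

{\it Ramsey fringes} --- Let the condensate be in its ground state at scattering length $a_{\rm i}=\sigma a\geq0$ before the first pulse, and let the scattering length be $a$ afterwards. We calculate $S(t)$ to one loop at fixed $gnt$. Write $\psi=e^{-i\theta(t)}[\sqrt{n_0(t)}+\phi]$, with
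\begin{equation}
\phi_{\bf k}(t)=u_+b_{\bf k}e^{-iEt}-u_-b^\dagger_{-\bf k}e^{iEt}~.
\end{equation}
Here $\epsilon=k^2/2$, $E=\sqrt{\epsilon(\epsilon+2gn)}$, $f=\sqrt{\epsilon/E}$ and $u_\pm=(f^{-1}\pm f)/2$. As in any sudden quench \cite{natu}, $\phi$ is continuous at $t=0$. The averages $N=\langle b^\dagger_{\bf k}b_{\bf k}\rangle$ and $P=\langle b_{\bf k}b_{-\bf k}\rangle$ are therefore real and obey
\begin{equation}
1+2N\pm2P=(E/E_{\rm i})^{\pm1}~,\qquad
E_{\rm i}=\sqrt{\epsilon(\epsilon+2\sigma gn)}~.
\end{equation}
We abbreviate $\int_{\bf k}=\int d{\bf k}/(2\pi)^3$, $\Omega_\pm=E\pm\epsilon/2$, and $s=f^2(1+2N)$, and factorize the signal per unit volume as
\begin{equation}
\label{eq:factor}
S(t)=\langle\psi^{\dagger2}(t)\rangle\langle\psi^2(0)\rangle\,
e^{i(E_{\rm b}-g'n)t}\left[1+\int_{\bf k}F(t)\right].
\end{equation}

The first factor equals $e^{2i\theta}[n-\langle\phi^\dagger\phi\rangle+\langle\phi^{\dagger2}\rangle]$. The equation of motion $i\partial_t\langle\psi\rangle=g\langle\psi^\dagger\psi^2\rangle$ gives
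\begin{equation}
\dot\theta=g\left[n+\langle\phi^\dagger\phi\rangle+{\rm Re}\langle\phi^2\rangle\right]
=gn+\frac g2\int_{\bf k}\left(s+2f^2P\cos2Et\right).
\end{equation}
Up to a constant we thus have
\begin{equation}
\label{eq:pair}
\ln\langle\psi^{\dagger2}(t)\rangle=it\left(2gn+g\int_{\bf k}s\right)
+\int_{\bf k}P\sum_\pm\left(\frac{u_\pm}{nf}\pm\frac{gf^2}{2E}\right)e^{\pm2iEt}~.
\end{equation}

The function $F$ collects the processes in which the dimer acquires a momentum ${\bf k}$, with kinetic energy $\epsilon/2$. It can be created with this momentum or be scattered into it. In the interaction picture the respective operators are
\begin{equation}
X(t)=\frac{2}{\sqrt n}\,\phi_{\bf k}\,e^{i\epsilon t/2}~,\qquad
V(t)=g'\sqrt n\,(\phi_{\bf k}+\phi^\dagger_{-\bf k})\,e^{i\epsilon t/2}~,
\end{equation}
so the total amplitude is $A(t)=X(0)-i\int_0^tdt'\,V(t')$. The dimer is then either converted back at time $t$ while moving, or is first scattered back to rest. Hence
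\begin{equation}
F(t)=\langle X^\dagger(t)A(t)\rangle-i\int_0^tdt'\,\langle V^\dagger(t')A(t')\rangle~,
\end{equation}
where the dagger does not conjugate $g'$. Fluctuations of $\phi^2$ and $\phi^\dagger\phi$ around their averages contribute only at two loops.

To carry out the time integrals we introduce
\begin{align}
Y(t)&=g'\sqrt n f\left(\frac{b_{\bf k}e^{-i\Omega_-t}}{\Omega_-}
-\frac{b^\dagger_{-\bf k}e^{i\Omega_+t}}{\Omega_+}\right),\\
D(t)&=X(t)-Y(t)=c_-b_{\bf k}e^{-i\Omega_-t}-c_+b^\dagger_{-\bf k}e^{i\Omega_+t}~,
\qquad
c_\pm=\frac{2u_\mp}{\sqrt n}-\frac{g'\sqrt nf}{\Omega_\pm}~.
\end{align}
Since $\dot Y=-iV$ and $\dot Y^\dagger=iV^\dagger$, we have $A(t)=D(0)+Y(t)$ and
\begin{equation}
F(t)={\rm const}+\langle D^\dagger(t)D(0)\rangle+\langle X^\dagger Y\rangle_t
-i\int_0^tdt'\,\langle V^\dagger Y\rangle_{t'}~.
\end{equation}
The two equal-time averages are
\begin{align}
\langle X^\dagger Y\rangle_t&={\rm const}
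-2g'fP\sum_\pm\frac{u_\pm}{\Omega_\pm}e^{\pm2iEt}~,\\
\langle V^\dagger Y\rangle_t&=g'^2nf^2
\left(\frac{N+Pe^{-2iEt}}{\Omega_-}-\frac{1+N+Pe^{2iEt}}{\Omega_+}\right).
\end{align}
We insert these and Eq.~(\ref{eq:pair}) in Eq.~(\ref{eq:factor}), and use $\Omega_+\Omega_-=\epsilon(3\epsilon+8gn)/4$. The complete one-loop signal is then
\begin{equation}
\label{eq:signal}
\ln S(t)={\rm const}+i\omega_{\rm J}t+R(t)~,
\end{equation}
with
\begin{align}
\label{eq:omega1}
\omega_{\rm J}={}&E_{\rm b}+(2g-g')n+g\int_{\bf k}s
+g'^2n\int_{\bf k}\frac{4-2s}{3\epsilon+8gn}~,\\
\label{eq:transient}
R(t)={}&\int_{\bf k}\Big\{c_+[c_+(1+N)-c_-P]\,e^{-i\Omega_+t}
+c_-[c_-N-c_+P]\,e^{i\Omega_-t}+P\sum_\pm q_\pm e^{\pm2iEt}\Big\}~,\\
q_\pm={}&\frac{u_\pm}{nf}\pm\frac{gf^2}{2E}
-\frac{g'f}{\Omega_\pm}\left(2u_\pm-\frac{g'nf}{2E}\right).
\end{align}
As a check, one may replace the dimer by an atom in a second spin state with $g'=g$, and $M$ by a spin flip. The same steps then give no shift and $R=0$ for all $N$ and $P$, as spin-rotation symmetry requires.

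The term $R(t)$ is a transient. The coefficients in Eq.~(\ref{eq:transient}) are $O(k^{-2})$ at small $k$. At large $k$ they are $O(k^{-4})$, apart from a $k^{-2}$ tail of $Pq_+$ that gives a Fresnel integral proportional to $t^{-1/2}$. Because $E$ and $\Omega_\pm$ increase strictly with $k$, the Riemann-Lebesgue lemma gives $R\to0$ for $gnt\to\infty$. Equation~(\ref{eq:omega1}) is thus the fringe frequency in the collisionless regime $1\ll gnt\ll1/\lambda$.

The integrals in Eq.~(\ref{eq:omega1}) are elementary. Put $k=2x\sqrt{gn}$ and $y=\sqrt{x^2+\sigma}$, so that $s\,dx=[1-(1-\sigma)/(2x^2+2)]\,dy$, and define
\begin{equation}
J_\beta=\int_{\sqrt\sigma}^\infty\frac{dy}{y^2+\beta-\sigma}
=\frac{\arccos\sqrt{\sigma/\beta}}{\sqrt{\beta-\sigma}}~,
\end{equation}
continued analytically for $\sigma\geq\beta$. Taking partial fractions and dropping the power divergences, we find
\begin{align}
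I_{\rm a}&\equiv\int_0^\infty dx\,x^2s
=\frac23\sigma^{3/2}+\frac{1-\sigma}{2}\left(\sqrt\sigma+J_1\right),\\
I_{\rm m}&\equiv\int_0^\infty dx\,x^2\frac{s-2}{3x^2+4}
=\frac{2\pi}{3\sqrt3}-\frac{\sqrt\sigma}{3}
-\frac{10-6\sigma}{9}J_{4/3}+\frac{1-\sigma}{2}J_1~.
\end{align}
The frequency becomes
\begin{equation}
\label{eq:quench}
\omega_{\rm J}=E_{\rm b}+\pi na\left[8-3r+C_1(r,\sigma)\,\lambda\right],\qquad
C_1(r,\sigma)=\frac{128I_{\rm a}-72r^2I_{\rm m}}{\sqrt\pi}~.
\end{equation}
For a condensate prepared at the evolution field, and for one prepared without interactions, we have respectively
\begin{align}
\label{eq:c1}
C_1(r,1)&=\frac{1}{\sqrt\pi}\left[\frac{256}{3}
-\left(\frac{32\pi}{\sqrt3}-24\right)r^2\right]\simeq48.14-19.21\,r^2~,\\
C_1(r,0)&=\sqrt\pi\left[32-(18-4\sqrt3)\,r^2\right]\simeq56.72-19.62\,r^2~.
\end{align}
The two terms of Eq.~(\ref{eq:c1}) agree with the Lee-Huang-Yang chemical potential \cite{lhy} and with the second-order energy of an impurity of mass $2m$ \cite{christensen}. The dependence on $\sigma$ shows that, after a change of the scattering length, an equilibrium calculation fails at order $n^{3/2}$ even when the transient has died out.

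For $\sigma=1$ the transient reduces to
\begin{equation}
R(t)=n\int_{\bf k}\frac{\epsilon}{E}
\left(\frac{2g}{E+\epsilon}-\frac{g'}{\Omega_+}\right)^2e^{-i\Omega_+t}~.
\end{equation}
Physically, a phonon is emitted because the condensate is distorted differently around two atoms than around a dimer. For $\ell^2\ll t\ll\xi^2$ the large-momentum tail $16\pi^2n(2a-a_{\rm ad})^2/k^4$ of the weight dominates, and
\begin{equation}
\label{eq:sqrt}
R(t)-R(0)\simeq-2(1+i)\,n\,(2a-a_{\rm ad})^2\sqrt{6\pi t}~.
\end{equation}
For real $a_{\rm ad}$ the contrast therefore drops, and the phase lags, as $\sqrt t$. A similar law is known for impurities \cite{skou}. The loss of contrast saturates at $R(0)$, which the substitution $k=\sqrt{gn}\,(1/z-z)$ gives as
\begin{align}
R(0)&=\frac{4\lambda}{\sqrt\pi}\int_0^1dz\,(1-z^2)\left(2-\frac{3r}{3+z^2}\right)^2
\nonumber\\
&=\frac{4\lambda}{\sqrt\pi}\left[\frac83-\left(\frac{8\pi}{\sqrt3}-12\right)r
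+\left(\frac32-\frac{\pi}{2\sqrt3}\right)r^2\right].
\end{align}
The $r^2$ term agrees with the impurity residue of Ref.~\cite{christensen}. The other two arise because the dimer is made from the condensate itself.

{\it Josephson frequency} --- We now take $\sigma=1$, work in linear response, and go to two loops. The spectrum of $S$ consists of a phonon continuum and a line of relative weight $1-R(0)$, which is the Josephson mode. The line corresponds to removing two atoms from the gas and adding a dressed dimer at rest. Thus
\begin{equation}
\label{eq:exact}
\omega_{\rm J}=E_{\rm b}+2\mu-\Sigma~,
\end{equation}
where $\mu$ is the chemical potential and $\Sigma$ the energy shift of the dimer.

We first show that the two-loop parts of $\mu$ and $\Sigma$ are infrared finite. In density-phase variables, all vertices contain only the density fluctuation and gradients of the density and phase. A soft phonon line therefore carries a factor $O(k)$. In Rayleigh-Schr\"odinger perturbation theory at fixed atom number, a two-loop term has at least two phonon lines and at most three energy denominators. Each denominator is at least $\sqrt{gn}$ times the sum of the magnitudes of the phonon momenta present. The integral behaves at worst as $\int d^3k\,k/k^3$ when one line is soft, and as $\int d^6k\,k^2/k^3$ when all are. Both converge. The mean-field energy $g'n$ cancels from the denominators, so $1/\xi$ is the only physical momentum scale in these integrals.

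We can now use the renormalization argument of Ref.~\cite{nieto}. A logarithm of the density can appear only as $\ln(\kappa\xi)$, with $\kappa$ the renormalization scale. Its dependence on $\kappa$ must cancel that of $g_3$ and $g_3'$, which can be calculated in vacuum.

Consider three particles at rest with masses $m_i$, and let $(i,j,l)$ be a permutation of $(1,2,3)$. The pair that excludes particle $i$ is called pair $i$. It has scattering length $a_i$, reduced mass $\nu_i$, and coupling $2\pi a_i/\nu_i$. Define
\begin{equation}
w_i=a_i(a_j+a_l)~,\qquad
\bar m=\sqrt{\frac{m_1m_2m_3}{m_1+m_2+m_3}}~,\qquad
\sin\varphi_l=\frac{\sqrt{\nu_i\nu_j}}{m_l}~.
\end{equation}
One-loop integrals have no logarithmic divergence. The two-loop diagrams consist of four successive pair collisions. If the first two or the last two involve the same pair, the diagram factorizes into one-loop integrals and can be omitted. Otherwise, let pair $i$ collide second. The first collision must then give particle $i$ a momentum ${\bf k}$. Summed over its two possible partners, the amplitude for this is $-4\pi(a_j+a_l)/k^2$. The first two collisions together give $-8\pi^2w_i/(\nu_ik^2)$, and the last two give an analogous factor.

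If pair $i$ also collides third, the two factors are joined by its pair propagator, which equals $\nu_i^2k/(2\pi\bar m)$. With $L=\int dk/k$, the contribution to the three-body T matrix is
\begin{equation}
T_{ii}=\int_{\bf k}\left(\frac{8\pi^2w_i}{\nu_ik^2}\right)^2\frac{\nu_i^2k}{2\pi\bar m}
=\frac{16\pi w_i^2}{\bar m}\,L~.
\end{equation}
If a different pair $j$ collides third, they are joined by the free three-particle propagator, and
\begin{equation}
T_{ij}=-\frac{64\pi^4w_iw_j}{\nu_i\nu_j}\int_{\bf k}\int_{\bf p}
\frac{k^{-2}p^{-2}}{k^2/2\nu_j+p^2/2\nu_i+{\bf k}\cdot{\bf p}/m_l}
=-\frac{16\pi m_l\varphi_l}{\nu_i\nu_j}\,w_iw_j\,L~.
\end{equation}
In the last step we rescaled $k$ by $\sqrt{2\nu_j}$ and $p$ by $\sqrt{2\nu_i}$, and used
\begin{equation}
\frac12\int_{-1}^1dz\int_0^\infty\frac{dv}{1+v^2+2vz\sin\varphi}
=\frac{\pi\varphi}{2\sin\varphi}~.
\end{equation}
The sum of all terms is $-WL$, with
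\begin{equation}
\label{eq:w}
W=16\pi\Bigg(\sum_{i\neq j}\frac{m_l\varphi_l}{\nu_i\nu_j}w_iw_j
-\frac1{\bar m}\sum_iw_i^2\Bigg)~,
\end{equation}
where the first sum is over ordered pairs. This vacuum coefficient also follows from the three-body wave function of Wang and Tan \cite{tan}, in whose notation $W=16\pi J^{(s)}$.

For three atoms Eq.~(\ref{eq:w}) gives $W_{\rm a}=64\pi(4\pi-3\sqrt3)a^4$. For two atoms and a third particle of mass $\alpha$ we have $w_1=w_2=r(1+r)a^2$ and $w_3=2ra^2$. The angles are $\varphi_3\equiv\varphi=\arcsin[1/(1+\alpha)]$ and $\varphi_1=\varphi_2=\pi/4-\varphi/2$. With $\gamma=\sqrt{1+2/\alpha}$, this yields
\begin{equation}
\label{eq:wm}
W_{\rm m}=16\pi\left\{\left[\frac{2(1+\alpha)^2}{\alpha}\varphi-2\gamma\right]w_1^2
+\frac{2(1+\alpha)}{\alpha}(\pi-2\varphi)\,w_1w_3-\gamma w_3^2\right\}.
\end{equation}
The T matrices cannot depend on $\kappa$, so $dg_3/d\ln\kappa=W_{\rm a}$ and $dg_3'/d\ln\kappa=W_{\rm m}$. At tree level these couplings contribute $g_3n^2/2$ to $\mu$ and $g_3'n^2/2$ to $\Sigma$. The complete second-order terms must therefore be
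\begin{equation}
\label{eq:second}
\mu^{(2)}=\frac{n^2}{2}\left[g_3(\kappa)-W_{\rm a}\ln(\kappa\xi)+K_{\rm a}\right],\qquad
\Sigma^{(2)}=\frac{n^2}{2}\left[g_3'(\kappa)-W_{\rm m}\ln(\kappa\xi)+K_{\rm m}\right],
\end{equation}
with $K_{\rm a}$ and $K_{\rm m}$ independent of $n$ and $\kappa$. We choose $\kappa=1/a$, so that $\ln(\kappa\xi)=-\frac12\ln(4\pi na^3)$, and set $\alpha=2$. Combining Eqs.~(\ref{eq:quench}), (\ref{eq:exact}) and (\ref{eq:second}), and restoring units, we arrive at our main result,
\begin{equation}
\label{eq:main}
\hbar\omega_{\rm J}=E_{\rm b}+\frac{\pi\hbar^2na}{m}
\left[8-3r+C_1(r,1)\sqrt{na^3}+C_2(r)\,na^3\ln(na^3)+O(na^3)\right].
\end{equation}
Here $C_1(r,1)$ is given by Eq.~(\ref{eq:c1}) and, with $\varphi=\arcsin(1/3)$,
\begin{align}
\label{eq:c2}
C_2(r)&=32(4\pi-3\sqrt3)
-4r^2\left[(9\varphi-2\sqrt2)(1+r)^2+(6\pi-12\varphi)(1+r)-4\sqrt2\right]
\nonumber\\
&\simeq235.85-37.38\,r^2-60.93\,r^3-0.92\,r^4~.
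\end{align}
For complex $r$, the real part of $\omega_{\rm J}$ is the frequency and the imaginary part is the damping rate. No general formula in terms of $a$ and $a_{\rm ad}$ can have a smaller remainder, since a four-atom force changes $g_3'$ without affecting either length.

The first term of Eq.~(\ref{eq:c2}) reproduces the logarithm of Wu \cite{wu}. The rest differs from what the impurity calculation of Christensen {\it et al.} would give \cite{christensen}. Their third-order term is $\Sigma\supset-16\pi^2(1+1/\alpha)B(\alpha)\,n^2a^4r^3\ln(\xi/a)$, and the $w_1^2$ term of Eq.~(\ref{eq:wm}) reproduces their $B(\alpha)$ for every mass ratio. The $w_1w_3$ term, however, adds $2-4\varphi/\pi$ to $B(\alpha)$. It contains the three-phonon vertex, which is absent from a Bogoliubov description of the gas. For the dimer it raises $B$ from $0.049$ to $1.616$.

This extra term can be checked independently for $\alpha\to\infty$, where the coefficient of Ref.~\cite{christensen} vanishes and ours is $2$. At a distance $\rho\ll\xi$ from a static impurity the density is $n(1-ra/\rho)^2$. The interaction energy $\frac12gn^2\int d\bm\rho\,[(1-ra/\rho)^2-1]^2$ then contains $-32\pi^2n^2a^4r^3\ln(\xi/a)$, which indeed corresponds to $B=2$.

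We can now see when Eq.~(\ref{eq:ds}) is reliable. For a narrow resonance without background scattering, $Z\to1$, and second-order perturbation theory gives $g=2g_{\rm F}^2/E_{\rm b}$ and $g'=-4g_{\rm F}^2/E_{\rm b}$. Thus $r=-8/3$. Equation~(\ref{eq:ds}) then has the correct linear shift, and misses a relative correction $-5.5\sqrt{na^3}$. For a broad resonance, $Zg_{\rm F}^2=4\pi/a$ and $E_{\rm b}=1/a^2$. The linear shift in Eq.~(\ref{eq:ds}) is then $32\pi na$, which amounts to $r=-8$ at every field. The exact ratio is instead \cite{hammer}
\begin{equation}
r\simeq1.46+2.15\cot\left[s_0\ln(a/a_*)+i\eta_*\right],
\end{equation}
where $s_0\simeq1.006$, and $a_*$ and $\eta_*$ are the position and inelasticity of an Efimov resonance. For $\eta_*=0$, each Efimov period contains a field at which $r=8/3$. There the linear shift vanishes, and the leading shift is the fluctuation term with $C_1\simeq-88.4$.

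Two limitations matter for a comparison with experiment. First, Eq.~(\ref{eq:main}) is an asymptotic expansion with large coefficients, and it is not uniform near a pole of $a_{\rm ad}$. For $r=8/3$ and $na^3=10^{-5}$, the logarithmic term is already half as large as the preceding one. The data of Ref.~\cite{claussen} closest to resonance have $na^3\simeq0.02$ at the effective density of Ref.~\cite{duine}. They lie outside the range of the expansion, and we do not claim to explain them. Second, a harmonic trap adds inhomogeneous dephasing, so a test calls for a dilute gas in a box potential.

{\it Conclusions} --- We have extended the exact density dependence of the atom-molecule oscillation frequency by two orders, up to the first term that requires four-atom input. The calculation also gives the complete $n^2\ln n$ energy of an impurity of any mass in a condensate. At one loop, Eqs.~(\ref{eq:signal})--(\ref{eq:transient}) describe the fringes for any preparation field, and for evolution times both shorter and longer than $\hbar/\mu$. The coefficient of $n^2$ remains open. It requires the amplitude $g_3'$ for two atoms and a dimer, together with the finite two-loop constant $K_{\rm m}$. For $\sigma\neq1$, a two-loop calculation must in addition include collisions of the quasiparticles produced by the quench.

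\begin{thebibliography}{99}
\bibitem{donley} E.A. Donley, N.R. Claussen, S.T. Thompson, and C.E. Wieman, Nature {\bf 417}, 529 (2002).
\bibitem{claussen} N.R. Claussen {\it et al.}, Phys. Rev. A {\bf 67}, 060701 (2003).
\bibitem{chin} Z. Zhang, S. Nagata, K.-X. Yao, and C. Chin, Nat. Phys. {\bf 19}, 1466 (2023).
\bibitem{duine} R.A. Duine and H.T.C. Stoof, cond-mat/0302304; see also Phys. Rep. {\bf 396}, 115 (2004).
\bibitem{goral} K. G\'oral, T. K\"ohler, and K. Burnett, cond-mat/0407627.
\bibitem{zhang} E. Braaten and D. Zhang, cond-mat/0703308.
\bibitem{levin} Z. Wang, K. Wang, Z. Zhang, S. Nagata, C. Chin, and K. Levin, arXiv:2310.01639.
\bibitem{wynar} R. Wynar, R.S. Freeland, D.J. Han, C. Ryu, and D.J. Heinzen, Science {\bf 287}, 1016 (2000).
\bibitem{aman} J.A. Aman {\it et al.}, arXiv:1809.09267.
\bibitem{lhy} T.D. Lee, K. Huang, and C.N. Yang, Phys. Rev. {\bf 106}, 1135 (1957).
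\bibitem{wu} T.T. Wu, Phys. Rev. {\bf 115}, 1390 (1959).
\bibitem{nieto} E. Braaten and A. Nieto, hep-th/9609047; cond-mat/9712041.
\bibitem{casteels} A. Novikov and M. Ovchinnikov, J. Phys. A {\bf 42}, 135301 (2009); W. Casteels and M. Wouters, Phys. Rev. A {\bf 90}, 043602 (2014).
\bibitem{christensen} R.S. Christensen, J. Levinsen, and G.M. Bruun, Phys. Rev. Lett. {\bf 115}, 160401 (2015), in particular Eqs.~(S12)--(S14).
\bibitem{grusdt} F. Grusdt, Y.E. Shchadilova, A.N. Rubtsov, and E. Demler, arXiv:1410.2203.
\bibitem{lampart} J. Lampart and A. Triay, arXiv:2401.14911; arXiv:2411.11655.
\bibitem{lindblad} E. Braaten, H.-W. Hammer, and G.P. Lepage, Phys. Rev. A {\bf 95}, 012708 (2017).
\bibitem{natu} S.S. Natu and E.J. Mueller, Phys. Rev. A {\bf 87}, 053607 (2013).
\bibitem{skou} M.G. Skou {\it et al.}, Nat. Phys. {\bf 17}, 731 (2021).
\bibitem{tan} Z. Wang and S. Tan, arXiv:2103.13869. For two identical bosons and a third particle, see also P.M.A. Mestrom {\it et al.}, Phys. Rev. A {\bf 103}, L051303 (2021).
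\bibitem{hammer} E. Braaten and H.-W. Hammer, Phys. Rep. {\bf 428}, 259 (2006).
\end{thebibliography}

\end{document}
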